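\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\eps{\epsilon}
\def\phi{\varphi}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\F{{\cal F}}

\title{A Short Proof of the Quantitative Arrow Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arrow's theorem severely restricts the constitutions that satisfy Independence of Irrelevant Alternatives (IIA) and always have a transitive outcome. Mossel showed that this restriction is stable. If the voters rank $k$ alternatives independently and uniformly, and an IIA constitution has a non-transitive outcome with probability less than $\delta=\exp(-C/\eps^{21})$, then it is $k^2\eps$-close to a transitive IIA constitution.

We give a short, self-contained proof of this theorem, with $\delta=(\eps/25)^4$. The proof uses no Fourier analysis, Gaussian variables, invariance principle or regularity lemma, and it does not assume Arrow's theorem. It extends to non-uniform voting distributions, where $\delta$ is still polynomial in $\eps$.

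The main idea is to replace pivotal voters by pivotal coalitions. We show that a paradox is likely whenever a set of voters influences one pairwise preference and its complement influences another. A scan of the voters from first to last then finds such a set, unless the constitution is close to a transitive one.
\end{abstract}

\section{Introduction}

\subsection{Background on Arrow's Theorem}
Suppose that each of $n$ voters submits a strict ranking of $k$ alternatives. The list $\sigma=(\sigma(1),\ldots,\sigma(n))$ of these rankings is a \emph{profile}. A \emph{constitution} $F$ reads the profile and decides, for each two alternatives, which of them society prefers. We use the following standard terms.
\begin{itemize}
\item $F$ is \emph{transitive} if no outcome $F(\sigma)$ contains a cycle $a>b>c>a$.
\item $F$ satisfies \emph{IIA} if its decision between $a$ and $b$ is determined by how each voter compares $a$ with $b$.
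\item $F$ satisfies \emph{Unanimity} if it adopts every pairwise preference that all voters share.
\item $F$ is a \emph{dictator} if, for some voter $i$, it always returns $\sigma(i)$, or it always returns the reverse of $\sigma(i)$.
\end{itemize}

\begin{Theorem}[Arrow \cite{Arrow}]
For $k\ge3$, a transitive constitution satisfying IIA and Unanimity is a dictator.
\end{Theorem}

Let $\F_k(n)$ be the class of all transitive IIA constitutions. Besides dictators it contains degenerate rules, such as a rule on three alternatives that always puts $c$ last and decides between $a$ and $b$ by majority. The class is described in \cite{Wilson,Mossel}; we will only need its definition.

\subsection{Notation and Quantitative Setup}
Unless stated otherwise, the voters' rankings are independent and uniformly distributed. The distance between two constitutions and the probability of a paradox are
\[
D(F,G)=\P[F(\sigma)\ne G(\sigma)],\qquad P(F)=\P[F(\sigma)\text{ contains a cycle}].
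\]

\subsection{Main Result}

\begin{Theorem}\label{thm:main}
Let $k,n\ge1$ and $\eps>0$, and put $\delta=(\eps/25)^4$. For every IIA constitution $F$ on $n$ voters and $k$ alternatives with $P(F)<\delta$, there is a $G\in\F_k(n)$ with $D(F,G)<k^2\eps$.
\end{Theorem}

If $k\le2$, or if $k\ge3$ and $\eps>1/9$, the conclusion holds whatever the value of $P(F)$. For $\eps\le1/9$ we have $\exp(-1/\eps^{21})\le(\eps/25)^4$. So Theorem~\ref{thm:main} contains the main theorem of Mossel \cite[Theorem 1.3]{Mossel}, in which $\delta=\exp(-C/\eps^{21})$. The proof also gives the form closest to Arrow's statement.

\begin{Corollary}\label{cor:main}
Let $k\ge3$ and let $F$ satisfy IIA. Suppose that $F$ prefers $a$ to $b$ with probability at least $k^2\eps$ for all $a\neq b$, and that $D(F,G)>k^2\eps$ for every dictator $G$. Then $P(F)\ge(\eps/25)^4$.
\end{Corollary}

\subsection{Generalizations}
The argument does not depend on the symmetry of the uniform distribution.

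\begin{Theorem}\label{thm:gen}
Let $k\ge3$ and let the voters draw their rankings independently from a distribution under which each order of each three alternatives has probability at least $\alpha>0$. Then Theorem~\ref{thm:main} holds with $\delta=(\alpha^5\eps)^{10/\alpha^2}$.
\end{Theorem}

\subsection{Related Work}
Kalai \cite{Kalai} proved the first quantitative Arrow theorem, for three alternatives and balanced pairwise preferences, using Fourier analysis and the Friedgut--Kalai--Naor theorem \cite{FKN}. Mossel \cite{Mossel} removed both restrictions and also treated symmetric voting distributions. His proof has three cases, according to the pattern of influential voters. One case combines Barber\`a's lemma on pivotal voters \cite{Barbera} with Borell's reverse hypercontractive inequality \cite{Borell,MORSS}. The other two rest on a Gaussian Arrow theorem and on the invariance principle and Majority is Stablest theorem of \cite{MOO}. The later exposition \cite{Survey} keeps this structure. Mossel, Oleszkiewicz and Sen \cite{MOS} extended the result to all distributions of full support.

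Keller \cite{Keller} obtained $\delta=c\eps^3$ and showed that this is optimal up to logarithmic factors. His exponent is better than ours. His proof, however, invokes Mossel's theorem for $\eps$ above a fixed constant, and he asked for an argument that avoids invariance and has a reasonable constant. Theorem~\ref{thm:main} does this with exponent $4$. It can also be substituted for Mossel's theorem in \cite{Keller}, which frees the cubic bound of invariance.

Alekseev and Filmus \cite{AF} proved a much more general stability theorem for Boolean predicates. They use a regularity lemma and the It Ain't Over Till It's Over theorem of \cite{MOO}, and their bounds are of tower type.

Several of our ingredients are borrowed.
\begin{itemize}
\item Theorem~\ref{thm:two} is a version for coalitions of the two-voter step of Barber\`a and Mossel \cite[Section 3]{Mossel}, which is the closest earlier argument. Randomizing at most one pairwise preference per voter is also a feature of \cite{AF}.
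\item The influence of a set and its subadditivity are familiar from junta testing \cite{FKRSS}.
\item Lemmas~\ref{lem:swap} and~\ref{lem:general} are non-sharp reverse hypercontractive inequalities in the sense of \cite{Borell,MOS}, and Lemma~\ref{lem:tensor} is the usual tensorization. Elementary proofs for even exponents on the cube appear in \cite{KOTZ}. We prove the cases we need.
\item Scanning the voters until a threshold is crossed is a device from classical proofs of Arrow's theorem \cite{Geanakoplos}. The final rounding follows \cite[Sections 4 and 9]{Mossel}.
\end{itemize}
What we add is the passage from voters to coalitions, which makes the low-influence cases unnecessary.

\subsection{Proof Ideas}
Let $f,g,h$ decide the pairs $(a,b)$, $(b,c)$, $(c,a)$.
\begin{itemize}
\item Split the voters into two coalitions $A$ and $B$. Let the members of $A$ randomly swap $a$ and $b$ when these are adjacent in their rankings, and let the members of $B$ do the same for $b$ and $c$. The first move can affect only $f$, and the second only $g$. If both have an effect, then one of the four resulting profiles is paradoxical.
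\item The two effects occur together with probability at least the square of the product of their probabilities. This is checked for one voter and then follows by induction.
\item Let $i$ be the first voter such that $\{1,\ldots,i\}$ has at least half as much influence on $g$ as the whole society. Cutting the society just before $i$ and just after $i$ shows that $g$ is nearly constant or $f$ is nearly a function of voter $i$.
\end{itemize}
Section~\ref{sec:pre} contains two preliminary lemmas. The first two steps are carried out in Section~\ref{sec:two} and the third in Section~\ref{sec:three}. Section~\ref{sec:k} rounds $F$ to a transitive constitution. Section~\ref{sec:gen}, which is not needed for the main result, proves Theorem~\ref{thm:gen}.

\section{Preliminaries}\label{sec:pre}

\subsection{Some Notation}
Write $[n]=\{1,\ldots,n\}$. Let $x^{a>b}_i$ be $1$ if voter $i$ prefers $a$ to $b$, and $-1$ otherwise. An IIA constitution $F$ is given by functions $f^{a>b}:\{-1,1\}^n\to\{-1,1\}$, where $f^{a>b}(x^{a>b})=1$ means that society prefers $a$ to $b$. They satisfy $f^{b>a}(-x)=-f^{a>b}(x)$.

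Whenever three distinct alternatives $a,b,c$ are fixed, we abbreviate
\[
(x,y,z)=(x^{a>b},x^{b>c},x^{c>a}),\qquad (f,g,h)=(f^{a>b},f^{b>c},f^{c>a}).
\]
The triples $(x_i,y_i,z_i)$ are independent, and each is uniform on the six sign vectors other than $\pm(1,1,1)$. The outcome has a cycle on $\{a,b,c\}$ exactly when $f(x)=g(y)=h(z)$, so
\begin{equation}\label{eq:paradox}
\P[f(x)=g(y)=h(z)]\le P(F).
\end{equation}
This description is symmetric in the three positions. Hence what we prove for $(f,g)$ holds for every ordered pair among $f,g,h$.

The distance between two Boolean functions is the probability that they disagree. Call a function \emph{simple} if it is one of $\pm1,\pm x_1,\ldots,\pm x_n$. Let $d_0(f)$ be the distance from $f$ to the nearest constant, and $d_1(f)$ its distance to the nearest simple function.

\subsection{Influences of Coalitions}
For $A\subseteq[n]$, the \emph{influence} of $A$ on $f$ is
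\[
I_A(f)=\P[f(x)\ne f(x')],
\]
where $x'$ is obtained from $x$ by drawing the coordinates in $A$ afresh, independently of $x$.

\begin{Lemma}\label{lem:inf}
For all $A,B\subseteq[n]$ and $i\in[n]$,
\[
I_{A\cup B}(f)\le I_A(f)+I_B(f),\qquad d_0(f)\le I_{[n]}(f),\qquad d_1(f)\le I_{[n]\setminus\{i\}}(f).
\]
\end{Lemma}

\begin{proof}
For the first inequality, redraw $A$ and then $B$. The intermediate point has the law of $x$, and $f$ can change overall only if it changes in one of the two steps.

For the others, fix the redrawn coordinates at values that minimize the conditional probability of $f(x)\neq f(x')$. Then $f(x')$ is a function of the coordinates of $x$ outside $A$, and it is within distance $I_A(f)$ of $f$. Take $A=[n]$ and $A=[n]\setminus\{i\}$.
\end{proof}

\subsection{Correlated Pairs}
Let $r\ge1$. We call a pair $(U,V)$ of finitely-valued random variables \emph{$r$-good} if
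\[
\E[\phi(U)^r\psi(V)^r]\ge\big(\E[\phi(U)]\,\E[\psi(V)]\big)^r\qquad\text{for all }\phi,\psi\ge0.
\]
The definition is symmetric in $U$ and $V$. Only $r=2$ is used for the main result.

\begin{Lemma}\label{lem:tensor}
If $(U_1,V_1),\ldots,(U_n,V_n)$ are independent $r$-good pairs, then the pair $\big((U_1,\ldots,U_n),(V_1,\ldots,V_n)\big)$ is $r$-good.
\end{Lemma}

\begin{proof}
By induction it is enough to treat $n=2$. Put $\Phi(u)=\E[\phi(u,U_2)]$ and $\Psi(v)=\E[\psi(v,V_2)]$. Condition on $(U_1,V_1)$ and apply the hypothesis for the second pair, and then apply it for the first:
\[
\E[\phi(U_1,U_2)^r\psi(V_1,V_2)^r]\ge\E[\Phi(U_1)^r\Psi(V_1)^r]\ge\big(\E[\Phi(U_1)]\,\E[\Psi(V_1)]\big)^r.\qedhere
\]
\end{proof}

\section{Two Influential Coalitions}\label{sec:two}

\subsection{A Random Swap}
Let $(u,v,w)$ be one voter's triple $(x_i,y_i,z_i)$. The condition $v\ne w$ says that $a$ and $b$ are adjacent among the three alternatives, so that $u$ can be reversed on its own. Define the \emph{swap} of $u$ to be
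\[
u'=\begin{cases}-u&\text{with probability $3/4$, if }v\ne w,\\ \phantom{-}u&\text{otherwise.}\end{cases}
\]

\begin{Lemma}\label{lem:swap}
The triple $(u',v,w)$ has the same law as $(u,v,w)$, the pair $(u,u')$ is uniform on $\{-1,1\}^2$, and the pair $\big((u,u'),v\big)$ is $2$-good.
\end{Lemma}

\begin{proof}
The swap exchanges the equally likely triples $(1,v,-v)$ and $(-1,v,-v)$ with the same probability in both directions, which gives the first claim. Given $u$, the event $u'\ne u$ has probability $\frac23\cdot\frac34=\frac12$, which gives the second.

Given $(u,u')$ with $u'\ne u$, the bit $v$ is uniform. Given $(u,u')$ with $u'=u$, the event $v=u$ has probability $(\frac16\cdot\frac14)/\frac14=\frac16$. In both cases $\E[v\mid u,u']=-(u+u')/3$.

To prove the third claim we may assume $\E[\psi(v)]=1$, so that $\psi(v)=1+tv$. Then
\[
W:=\E[\psi(v)^2\mid u,u']=1+t^2-\tfrac23t(u+u')
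\]
equals $1+t^2$ with probability $\frac12$, and $1+t^2\pm\frac43t$ with probability $\frac14$ each. Since $(1+t^2)^2-\frac{16}9t^2\ge1+t^4$, we have $W>0$ and
\[
\E[1/W]\le\frac12\left(\frac1{1+t^2}+\frac{1+t^2}{1+t^4}\right)=\frac{1+t^2+t^4}{1+t^2+t^4+t^6}\le1.
\]
By Cauchy--Schwarz, $\E[\phi]^2\le\E[\phi^2W]\,\E[1/W]\le\E[\phi^2\psi^2]$.
\end{proof}

\subsection{Two Influential Coalitions Imply a Paradox}

\begin{Theorem}\label{thm:two}
Let $F$ satisfy IIA and let $a,b,c$ be distinct alternatives. For every partition of $[n]$ into two sets $A$ and $B$,
\[
I_A(f)\,I_B(g)\le2\sqrt{P(F)}.
\]
\end{Theorem}

\begin{proof}
Starting from $(x,y,z)$, define $x'$ and $y'$ independently for each voter.
\begin{itemize}
\item If $i\in A$, let $x_i'$ be the swap of $x_i$ (with $v=y_i$ and $w=z_i$), and let $y_i'=y_i$.
\item If $i\in B$, let $y_i'$ be the swap of $y_i$ (with $v=x_i$ and $w=z_i$), and let $x_i'=x_i$.
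\end{itemize}
Consider the four triples
\[
(x,y,z),\qquad(x',y,z),\qquad(x,y',z),\qquad(x',y',z).
\]
In each of them every voter has undergone at most one swap. By Lemma~\ref{lem:swap}, all four have the law of $(x,y,z)$.

Let $E_1=\{f(x)\ne f(x')\}$ and $E_2=\{g(y)\ne g(y')\}$. On $E_1\cap E_2$, one of $f(x),f(x')$ equals $h(z)$, and so does one of $g(y),g(y')$. Thus one of the four triples produces a cycle, and \eqref{eq:paradox} gives
\[
\P[E_1\cap E_2]\le4P(F).
\]

By Lemma~\ref{lem:swap} again, $\P[E_1]=I_A(f)$ and $\P[E_2]=I_B(g)$, and each of the independent pairs $\big((x_i,x_i'),(y_i,y_i')\big)$ is $2$-good. By Lemma~\ref{lem:tensor}, so is $\big((x,x'),(y,y')\big)$. Taking $\phi$ and $\psi$ to be the indicators of $E_1$ and $E_2$, we get
\[
\P[E_1\cap E_2]\ge\big(I_A(f)\,I_B(g)\big)^2.\qedhere
\]
\end{proof}

\section{Quantitative Arrow Theorem for 3 Candidates}\label{sec:three}
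We now choose the partition. The resulting inequality is all we will need to know about three alternatives.

\begin{Theorem}\label{thm:three}
Let $F$ satisfy IIA and let $a,b,c$ be distinct alternatives. Then
\[
d_1(f)\,d_0(g)\le8\sqrt{P(F)}.
\]
\end{Theorem}

\begin{proof}
Let $i\in[n]$ be the least index with $I_{\{1,\ldots,i\}}(g)\ge\frac12I_{[n]}(g)$. Put $L=\{1,\ldots,i-1\}$ and $R=\{i+1,\ldots,n\}$. By the choice of $i$,
\[
I_{R^c}(g)\ge\tfrac12I_{[n]}(g)\qquad\text{and}\qquad I_L(g)\le\tfrac12I_{[n]}(g).
\]
By subadditivity, the second inequality gives $I_{L^c}(g)\ge\frac12I_{[n]}(g)$. So Lemma~\ref{lem:inf} shows that $d_0(g)$ is at most $2I_{L^c}(g)$ and at most $2I_{R^c}(g)$, and also that $d_1(f)\le I_L(f)+I_R(f)$. Applying Theorem~\ref{thm:two} twice,
\[
d_1(f)\,d_0(g)\le2I_L(f)\,I_{L^c}(g)+2I_R(f)\,I_{R^c}(g)\le8\sqrt{P(F)}.\qedhere
\]
\end{proof}

\section{Proof Concluded}\label{sec:k}

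\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $k\ge3$ and $\eps\le1/9$. Put $\eta=\eps/5\le1/45$, so that $P(F)<(\eta/5)^4$. By Theorem~\ref{thm:three}, for all distinct $a,b,c$ and every ordered pair among $f,g,h$ in place of $(f,g)$,
\begin{equation}\label{eq:input}
d_1(f)\,d_0(g)<\eta^2/3,\qquad\text{and also}\qquad P(F)<\eta/3.
\end{equation}

Distinct simple functions are at distance at least $1/2>2\eta$, so any function is within $\eta$ of at most one of them. Replace each $f^{a>b}$ by that simple function if it exists, and otherwise leave $f^{a>b}$ unchanged. This respects the relation between $f^{a>b}$ and $f^{b>a}$, so it defines an IIA constitution $G$, and
\[
D(F,G)\le\binom k2\eta<k^2\eps.
\]
It remains to show that $G$ never has a cycle on a given triple $\{a,b,c\}$.

\smallskip\noindent\emph{Case 1: $d_1(f),d_1(g),d_1(h)\le\eta$.}
The probability that $G$ has a cycle on the triple is at most $P(F)+3\eta<10\eta/3<1/12$. This event is determined by three bits $(x_i,y_j,z_l)$. Every value that these bits can take has probability at least $1/6$, $1/12$ or $1/8$, according as they belong to one, two or three voters. So the event is empty.

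\smallskip\noindent\emph{Case 2: one of the three distances exceeds $\eta$, say $d_1(f)>\eta$.}
By \eqref{eq:input}, $g$ and $h$ are within $\eta/3$ of constants, and in $G$ they are replaced by these constants. Suppose that both constants equal $s$. If $f(x)=s$, then $g(y)\ne s$, or $h(z)\ne s$, or $F$ has a cycle. Hence
\[
\P[f(x)=s]\le2\eta/3+P(F)<\eta,
\]
which contradicts $d_1(f)>\eta$. So the two constants are opposite, and $G$ has no cycle on the triple.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The hypothesis forces $k^2\eps\le1/2$, so $\eps\le1/9$. Suppose that $P(F)<(\eps/25)^4$, and construct $G$ as above. No $f^{a>b}$ is within $\eta$ of a constant. So Case 2 never occurs, and on each triple $G$ is given by functions $s_1x_i$, $s_2y_j$, $s_3z_l$ with signs $s_1,s_2,s_3$.

Unless $i=j=l$ and $s_1=s_2=s_3$, some profile has $(x_i,y_j,z_l)=(s_1,s_2,s_3)$, and this profile produces a cycle. As $G$ is transitive, any two pairs of alternatives that intersect have the same voter and the same sign. Two disjoint pairs both intersect some third pair, so all pairs have the same voter and sign. Thus $G$ is a dictator with $D(F,G)<k^2\eps$, a contradiction.
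\end{proof}

\section{General Distributions}\label{sec:gen}
We now prove Theorem~\ref{thm:gen}. Distances and influences of $f^{a>b}$ are taken with respect to the law of $x^{a>b}$. This is a product measure, so Lemma~\ref{lem:inf} remains valid. The main change is in the one-voter computation.

\subsection{Correlated Pairs}

\begin{Lemma}\label{lem:general}
Let $0<\kappa<1$, and suppose that $\P[U=u,V=v]\ge\kappa\,\P[U=u]\,\P[V=v]$ for all $u,v$. Then $(U,V)$ is $r$-good for every $r\ge1+\kappa^{-2}$.
\end{Lemma}

\begin{proof}
Write $t_\pm=\max(\pm t,0)$ and $Q(t)=\frac r2(\kappa^{-2}t_+^2+t_-^2)$. For all $s,t\ge-1$ we claim that
\begin{align}
(1+t)^r&\ge1+rt+Q(t),\label{eq:one}\\
(1+s)^r(1+t)^r&\ge1+r(s+t)-\kappa\big(Q(s)+Q(t)\big).\label{eq:two}
\end{align}
For $t\ge0$, \eqref{eq:one} follows from Taylor's formula, since $r-1\ge\kappa^{-2}>1$. For $t\le0$ it follows from $(1+t)^r\ge(1+t)(1+(r-1)t)$ and $r-1\ge r/2$. The left side of \eqref{eq:two} is at least $1+r(s+t+st)$ by Bernoulli's inequality, and
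\[
-rst\le r(s_+t_-+s_-t_+)\le\kappa\big(Q(s)+Q(t)\big)
\]
by the AM--GM inequality. This proves the claim.

We may assume $\phi(U)=1+S$ and $\psi(V)=1+T$ with $\E[S]=\E[T]=0$. Put $K=\E[Q(S)]+\E[Q(T)]\ge0$. The law of $(U,V)$ is $\kappa\pi+(1-\kappa)\nu$, where $\pi$ is the product of its marginals and $\nu$ is a probability measure with the same marginals. Using \eqref{eq:one} under $\pi$ and \eqref{eq:two} under $\nu$,
\[
\E[\phi(U)^r\psi(V)^r]\ge\kappa(1+K)+(1-\kappa)(1-\kappa K)=1+\kappa^2K\ge1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}
We have $\alpha\le1/6$, and again we may assume $\eps\le1/9$. Put $m=\lceil1/\alpha\rceil\le7/(6\alpha)$ and $r=5/\alpha^2$.

\smallskip\noindent\emph{The swap.}
Let $\mu$ be the law of one voter's triple $(u,v,w)$, let $p=\P[u=1]$, and put $\gamma=p(1-p)/(2m)\le\alpha/8$. When $v\ne w$, reverse $u$ with probability $\gamma/\mu(u,v,w)$; otherwise keep it. This moves mass $\gamma$ in each direction between $(1,v,-v)$ and $(-1,v,-v)$, so it preserves $\mu$.

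Each of the events $(u,u')=\pm(1,-1)$ has probability $p(1-p)/m$. So $(u,u')$ has the same law as if $u$ were redrawn with probability $1/m$. Given $(u,u')$, each value of $v$ has probability $1/2$ if $u'\neq u$, and at least $\alpha-\gamma\ge\alpha/2$ if $u'=u$. Lemma~\ref{lem:general} with $\kappa=\alpha/2$ shows that $\big((u,u'),v\big)$ is $r$-good.

\smallskip\noindent\emph{Two coalitions.}
With this swap, the proof of Theorem~\ref{thm:two} gives $(\P[E_1]\,\P[E_2])^r\le4P(F)$. Assign the members of $A$ independently and uniformly to $m$ classes $A_1,\ldots,A_m$. Each $I_{A_j}(f)$ has expectation $\P[E_1]$, so $I_A(f)\le m\P[E_1]$ by subadditivity. Likewise $I_B(g)\le m\P[E_2]$. Hence $I_A(f)\,I_B(g)\le m^2(4P(F))^{1/r}$.

\smallskip\noindent\emph{Rounding.}
Suppose that $P(F)<\delta=(\alpha^{10}\eps^2)^r$, and put $\eta=\alpha^3\eps$. The proof of Theorem~\ref{thm:three} now gives
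\[
d_1(f)\,d_0(g)\le4m^2(4P(F))^{1/r}<8m^2\alpha^{10}\eps^2\le11\alpha^8\eps^2<\eta^2/3.
\]
Also $P(F)<\eta/3$, so \eqref{eq:input} holds. The rest of the proof of Theorem~\ref{thm:main} used the distribution in only two places, and both carry over. Distinct simple functions are at distance at least $3\alpha>2\eta$. Every possible value of three bits $(x_i,y_j,z_l)$ has probability at least $\alpha^3>10\eta/3$. The same construction therefore yields $G\in\F_k(n)$ with $D(F,G)<k^2\eps$. \qed

\section{Open Problems}
\begin{itemize}
\item Is there an equally short proof of Keller's bound $\delta=c\eps^3$? It would suffice to prove Theorem~\ref{thm:two} with $P(F)^{2/3}$ in place of $\sqrt{P(F)}$, up to a constant factor.
\item We have not tried to optimize the exponent in Theorem~\ref{thm:gen}. What is the best exponent of $\eps$ for a given voting distribution?
\end{itemize}

\end{document}
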